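\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rb}{\overline{R}{}^{*}}

\title{On the sharpness of the overlap bound\\ in combinatorial testing problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing whether the mean of a Gaussian vector has been raised on
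some set of coordinates belonging to a given class. The standard lower bound
for the risk involves an exponential moment of the overlap of two random
members of the class. We prove that, for every class, this bound with the best
prior locates the detection threshold to within a factor of $\sqrt2$. The best
previous factor was $2$, and $\sqrt2$ is optimal. For every larger factor we
determine, up to constants, the largest risk compatible with a given value of
the exponential moment, both when the risk is small and when it is close to
one. Two examples with asymptotically the same overlap distribution have
critical values in the ratio $\sqrt2$. The results cover the minimax and the
Bayes risk and need no symmetry.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the testing problem of \citet{ACHZ}, in the general form
studied by \citet{ABDL}. Let $\C$ be a class of $N$ subsets of
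$\{1,\ldots,n\}$, each with $K\ge1$ elements. The observation $X$ is a Gaussian
vector in $\R^n$ with identity covariance. Its mean is zero under the null
hypothesis. Under the alternative, its mean is $\mu\one_S$, where $\mu>0$ is
known, $S\in\C$ is unknown and $\one_S$ is the indicator vector of $S$. We write
$\PP_0,\E_0$ and $\PP_{S,\mu},\E_{S,\mu}$ for the corresponding probabilities
and expectations.

A test $f$ takes the value $1$ when it rejects the null hypothesis and $0$
otherwise. The \emph{Bayes risk} and the \emph{minimax risk} are
\begin{align*}
R^*(\mu)&=\inf_f\Bigl(\PP_0\{f=1\}+\frac1N\sum_{S\in\C}\PP_{S,\mu}\{f=0\}\Bigr),\\
\Rb(\mu)&=\inf_f\Bigl(\PP_0\{f=1\}+\max_{S\in\C}\PP_{S,\mu}\{f=0\}\Bigr).
\end{align*}
The class is shown as a subscript when necessary. We allow randomized tests,
which changes neither infimum \citep{DWW}. Both risks are nonincreasing in
$\mu$, since a test may add noise to the data and rescale. The \emph{critical
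value} is the value of $\mu$ at which the risk is $1/2$.

For a probability distribution $\pi$ on $\C$, called a prior, the likelihood
ratio is
\[
L_{\pi,\mu}=\sum_{S\in\C}\pi(S)V_{S,\mu},\qquad
V_{S,\mu}(x)=e^{\mu x_S-K\mu^2/2},\qquad x_S=\sum_{i\in S}x_i .
\]
The smallest risk under this prior is $\E_0\min(1,L_{\pi,\mu})$. The uniform
prior gives $R^*(\mu)$ and, by the minimax theorem,
\begin{equation}\label{eq:minimax}
\Rb(\mu)=\max_\pi\E_0\min(1,L_{\pi,\mu}).
\end{equation}
Since
\begin{equation}\label{eq:gram}
\E_{S,\mu}V_{S',\mu'}=\E_0[V_{S,\mu}V_{S',\mu'}]=e^{\mu\mu'|S\cap S'|},
\end{equation}
the second moment of the likelihood ratio is a combinatorial quantity. We write
\[
M(\pi,\mu)=\E_0L_{\pi,\mu}^2=\sum_{S,S'\in\C}\pi(S)\pi(S')e^{\mu^2|S\cap S'|},
\qquad M(\mu)=\min_\pi M(\pi,\mu).
\]
The \emph{overlap bound} states that
\begin{equation}\label{eq:lower}
\E_0\min(1,L_{\pi,\mu})\ge\ell\bigl(M(\pi,\mu)\bigr),\qquad
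\ell(m)=\begin{cases}1-\frac12\sqrt{m-1},&1\le m\le2,\\ 1/m,&m\ge2.\end{cases}
\end{equation}
The first case is the Cauchy--Schwarz inequality; see \citet{IS},
\citet{ACHZ} and \citet[Proposition 3.2]{ABDL}. The second follows from
$\min(1,x)\ge 2x/m-x^2/m^2$. In particular, $\Rb(\mu)\ge\ell(M(\mu))$. Our aim is
to find out exactly how much this bound can lose.

\citet{ABDL} showed that the overlap bound has the right order of magnitude in
a number of examples. They also gave general lower bounds in terms of random
subclasses and packing numbers (their Theorems 6.1 and 6.2), and suggested that
the overlaps among many random sets carry more information than the overlap of
two. They had no matching upper bound for general classes. \citet{APV} matched
the overlap bound up to constants under a regularity assumption and asked about
the general case. The closest work to ours is that of \citet[Theorem 2]{ZW},
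who answered this question by proving
\begin{equation}\label{eq:ZW}
\max_\pi\E_0\sqrt{L_{\pi,2\mu}}\le M(\mu)^{-1/2}
\end{equation}
for an arbitrary compact set of mean vectors. Thus, if $M(\mu)$ is large, then
testing is possible at $2\mu$. They also observed that the factor $2$ in
\eqref{eq:ZW} cannot be reduced.

We show that for the risk itself the correct factor is $\sqrt2$. For every
class, every $\mu>0$ and every $\lambda>\sqrt2$,
\begin{equation}\label{eq:main}
\Rb(\lambda\mu)\le M(\mu)^{-\kappa(\lambda)},\qquad
\kappa(\lambda)=\begin{cases}1-2/\lambda^2,&\sqrt2<\lambda\le2,\\
\lambda^2/8,&\lambda\ge2.\end{cases}
\end{equation}
The range $\lambda\ge2$ already follows from \eqref{eq:ZW}. By \eqref{eq:main},
whenever the minimax risk at $\mu$ stays away from zero along a sequence of
classes, the overlap bound shows that the same holds at $\mu/\lambda$. In this
sense no lower bound, whether based on random subclasses, packings or anything
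else, can gain more than a factor of $\sqrt2$.

To describe the full picture, define the worst-case risk
\[
\Psi(\lambda,m)=\sup\bigl\{\Rb_\C(\lambda\mu):\ M_\C(\mu)\ge m\bigr\},\qquad m>1,
\]
where the supremum is over all $n$, $K$, $\C$ and $\mu$. We prove in
Theorem~\ref{thm:psi} that
\begin{equation}\label{eq:psi}
\begin{aligned}
\Psi(\lambda,m)&=1&&\text{if }0<\lambda<\sqrt2,\\
\tfrac12\le\Psi(\lambda,m)&\le\tfrac12+Cm^{-1/3}&&\text{if }\lambda=\sqrt2,\\
\Psi(\lambda,m)&\asymp_\lambda m^{-\kappa(\lambda)}/\sqrt{\log m}\quad
&&\text{if }\lambda>\sqrt2\text{ and }m\ge2,\\
1-\Psi(\lambda,m)&\asymp_\lambda\sqrt{m-1}&&\text{if }\lambda>\sqrt2\text{ and }m\le2.
\end{aligned}
\end{equation}
Here and below, $c$ and $C$ are positive universal constants, and $c_\lambda$,
$C_\lambda$ and the constants in $\asymp_\lambda$ depend only on $\lambda$. The
last two lines improve on \eqref{eq:ZW} even for $\lambda\ge2$. In the last
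line, \eqref{eq:ZW} only gives a lower bound of order $m-1$.

\begin{remark}[Regular classes]
Call $\C$ \emph{regular} if, for $S'$ uniform on $\C$, the distribution of
$Z=|S\cap S'|$ is the same for all $S\in\C$. The classes of $K$-sets, stars,
perfect matchings and cliques are regular. If $L$ is the likelihood ratio of the
uniform prior on a regular class, then
$\E_0[LL_{\pi,\mu}]=\E_0L^2$ for every $\pi$, so that
$M(\pi,\mu)=\E_0L^2+\E_0(L_{\pi,\mu}-L)^2$. Hence
\[
M(\mu)=\E e^{\mu^2Z}\qquad\text{and}\qquad \ell(M(\mu))\le R^*(\mu)\le\Rb(\mu).
\]
For regular classes, then, no optimization is needed, and all our bounds in
terms of $M$ hold for the Bayes risk too.
\end{remark}

\subsection*{Plan of the paper}
In Section~\ref{sec:smooth}, we compare moments of the likelihood ratio of any
two orders and deduce \eqref{eq:main}. Section~\ref{sec:order} contains the
remaining upper bounds of \eqref{eq:psi}. They imply that $M$ determines the
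whole risk curve up to a universal dilation. In Section~\ref{sec:examples}, we
give the matching examples, and two classes that have almost the same overlap
distribution but critical values in the ratio $\sqrt2$.
Section~\ref{sec:bayes} treats the Bayes risk of classes that need not be
regular.

\section{Upper bounds based on smoothing}\label{sec:smooth}

A moment of the likelihood ratio may be large because of an event that is rare
even under the alternative. We use the extra signal to average a power of the
likelihood ratio over added noise. The resulting statistic is large with high
probability.

Let $G$ be a standard normal vector. For $0<\rho<1$, the Ornstein--Uhlenbeck
operator
\[
\T_\rho h(x)=\E h\bigl(\rho x+\sqrt{1-\rho^2}\,G\bigr)
\]
is self-adjoint with respect to $\PP_0$ and preserves $\E_0$. For a positive
function $h$, write $\|h\|_p=(\E_0h^p)^{1/p}$ if $p\ne0$ and
$\|h\|_0=\exp\E_0\log h$. Define $\|h\|_{p;S,\mu}$ in the same way with
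$\E_{S,\mu}$ in place of $\E_0$. We need the following result of \citet{Bor82}.

\begin{lemma}[Reverse hypercontractivity]\label{lem:rhc}
If $h>0$ almost everywhere, $-\infty<q<p<1$ and $\rho^2\le(1-p)/(1-q)$, then
$\|\T_\rho h\|_q\ge\|h\|_p$.
\end{lemma}

For $\lambda>1$ and $h_S(x)=h(x+\mu\one_S)$, we have
\begin{equation}\label{eq:shift}
(\T_{1/\lambda}h)(x+\lambda\mu\one_S)=\T_{1/\lambda}h_S(x).
\end{equation}
The lemma therefore gives, for all $S$ and $p<1$,
\begin{equation}\label{eq:rhc}
\|\T_{1/\lambda}h\|_{q;S,\lambda\mu}\ge\|h\|_{p;S,\mu}
\qquad\text{when }1-q=\lambda^2(1-p).
\end{equation}
The point is that the smoothed function does not depend on $S$.

Smoothing a test and applying reverse hypercontractivity is the method of
\citet{LHV} for converse theorems in information theory. \citet{NW} use the
translated inequality to amplify tests in Gaussian models, and the proof of
\eqref{eq:ZW} by \citet{ZW} combines a two-function form of it with the
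optimality condition for a prior.

\subsubsection*{A comparison between moments}

For $\alpha>0$, define the smallest R\'enyi divergence of order $\alpha$ by
\[
\Delta_\alpha(\mu)=\min_\pi\frac1{\alpha-1}\log\E_0L_{\pi,\mu}^\alpha
\quad(\alpha\ne1),\qquad
\Delta_1(\mu)=\min_\pi\E_0[L_{\pi,\mu}\log L_{\pi,\mu}].
\]
Thus $\Delta_2=\log M$. Inequality \eqref{eq:ZW} is the comparison between the
orders $1/2$ and $2$ in the next theorem.

\begin{theorem}\label{thm:renyi}
For every class and every $\mu>0$, the function
$\alpha\mapsto\Delta_\alpha(\mu/\sqrt\alpha)$ is nonincreasing on $(0,\infty)$.
\end{theorem}

For a class with one member the function is constant, equal to $K\mu^2/2$.

\begin{proof}
Let $0<\alpha<\beta$ and $\lambda=\sqrt{\beta/\alpha}$. It suffices to show that
$\Delta_\alpha(\lambda\mu)\ge\Delta$, where $\Delta=\Delta_\beta(\mu)$. Let
$\pi$ attain $\Delta$ and put $L=L_{\pi,\mu}$. The divergence of
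$(1-\varepsilon)L+\varepsilon V_{S,\mu}$ has a nonnegative right derivative at
$\varepsilon=0$. We may differentiate under the expectation because all these
likelihood ratios lie between $e^{-a(1+|x|)}$ and $e^{a(1+|x|)}$ for some
$a=a(K,\mu)$. We obtain
\[
\frac{\E_{S,\mu}L^{\beta-1}-\E_0L^\beta}{\beta-1}\ge0\quad(\beta\ne1),\qquad
\E_{S,\mu}\log L\ge\E_0[L\log L]\quad(\beta=1).
\]
In all cases, this says that
\begin{equation}\label{eq:kkt}
\|L\|_{\beta-1;S,\mu}\ge e^{\Delta}\qquad\text{for every }S\in\C.
\end{equation}
Put $h=e^{-(\beta-1)\Delta}L^\beta$ and $p=1-1/\beta$. Then $\E_0h=1$ and
\[
\|h\|_{p;S,\mu}=e^{-(\beta-1)\Delta}\|L\|_{\beta-1;S,\mu}^\beta\ge e^\Delta .
\]
Let $g=\T_{1/\lambda}h$ and $q=1-1/\alpha$. Since $1-q=\lambda^2(1-p)$,
inequality \eqref{eq:rhc} applies, and
\begin{equation}\label{eq:g}
\E_0g=1,\qquad \|g\|_{q;S,\lambda\mu}\ge e^\Delta\quad\text{for every }S\in\C.
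\end{equation}

Now let $\nu$ be any prior and $\Lambda=L_{\nu,\lambda\mu}$. We average
\eqref{eq:g} over $\nu$. If $\alpha>1$, then $q>0$ and H\"older's inequality
gives
\[
e^{q\Delta}\le\E_0[\Lambda g^q]\le(\E_0\Lambda^\alpha)^{1/\alpha}(\E_0g)^q
=(\E_0\Lambda^\alpha)^{1/\alpha}.
\]
If $\alpha<1$, then $q<0$ and H\"older's inequality gives
\[
\E_0\Lambda^\alpha=\E_0\bigl[(\Lambda g^q)^\alpha g^{1-\alpha}\bigr]
\le\bigl(\E_0[\Lambda g^q]\bigr)^\alpha\le e^{(\alpha-1)\Delta}.
\]
If $\alpha=1$, then $\E_0[\Lambda\log(g/\Lambda)]\le\log\E_0g=0$ by Jensen's
inequality, so
$\E_0[\Lambda\log\Lambda]\ge\E_0[\Lambda\log g]\ge\Delta$. In each case the
divergence of order $\alpha$ is at least $\Delta$.
\end{proof}

\begin{corollary}\label{cor:main}
For every class, all $\beta\ge1$ and all $\lambda>\sqrt\beta$,
\begin{equation}\label{eq:beta}
\Rb(\lambda\mu)\le\exp\bigl(-(1-\beta/\lambda^2)\Delta_\beta(\mu)\bigr).
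\end{equation}
Moreover, \eqref{eq:main} holds.
\end{corollary}

\begin{proof}
Take $\alpha=\beta/\lambda^2<1$. By \eqref{eq:minimax} and
$\min(1,x)\le x^\alpha$, we have
$\Rb(\lambda\mu)\le e^{-(1-\alpha)\Delta_\alpha(\lambda\mu)}$, and
Theorem~\ref{thm:renyi} gives \eqref{eq:beta}. The case $\beta=2$ gives
\eqref{eq:main} for $\lambda\le2$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
M(t\mu)\ge M(\mu)^{t^2}\qquad\text{for }t\ge1.
\end{equation}
Hence, for $\lambda>2$,
$\Rb(\lambda\mu)\le M(\lambda\mu/2)^{-1/2}\le M(\mu)^{-\lambda^2/8}$.
\end{proof}

\begin{remark}[The exact threshold]
With $\beta=1$ no factor is lost. Standard inequalities
\citep[Section 2.4]{Tsy} give
$\Rb(\mu)\ge\max\bigl(\frac12e^{-\Delta_1(\mu)},1-\sqrt{\Delta_1(\mu)/2}\bigr)$.
Together with \eqref{eq:beta}, they show that along any sequence of classes and
values of $\mu$, and for any fixed $\lambda>1$,
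\begin{align*}
\Rb(\mu)\to0\ &\Longrightarrow\ \Delta_1(\mu)\to\infty\ \Longrightarrow\ \Rb(\lambda\mu)\to0,\\
\Rb(\lambda\mu)\to1\ &\Longrightarrow\ \Delta_1(\mu)\to0\ \Longrightarrow\ \Rb(\mu)\to1.
\end{align*}
Unlike $\Delta_2$, however, $\Delta_1$ is not given by a counting formula.
\end{remark}

\subsubsection*{A test based on pairs}

For $\beta=2$ the statistic in the proof above is explicit. Let $\pi$ attain
$M=M(\mu)$. Then \eqref{eq:kkt} reads
\begin{equation}\label{eq:potential}
\E_{S,\mu}L_{\pi,\mu}=\sum_{S'\in\C}\pi(S')e^{\mu^2|S\cap S'|}\ge M
\qquad\text{for every }S\in\C.
\end{equation}
Here $h=L_{\pi,\mu}^2/M$, and $g=\T_{1/\lambda}h$ equals
\begin{equation}\label{eq:pair}
g(x)=\frac1M\sum_{S,S'\in\C}\pi(S)\pi(S')
\exp\Bigl(\frac\mu\lambda(x_S+x_{S'})
+\Bigl(1-\frac1{\lambda^2}\Bigr)\mu^2|S\cap S'|-\frac{K\mu^2}{\lambda^2}\Bigr).
\end{equation}
The \emph{pair test} with threshold $t$ rejects when $g(X)>t$. If
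$\lambda>\sqrt2$, then \eqref{eq:g} holds with $q=1-\lambda^2/2<0$. By Markov's
inequality, the type I error is then at most $1/t$, and the type II error at
$\lambda\mu$ is at most $(t/M)^{\lambda^2/2-1}$ for every $S$. For
$t=M^{1-2/\lambda^2}$, both bounds equal $1/t$.

\begin{remark}[Polynomial tests]
Let $\C$ be regular and let $F$ be the orthogonal projection of the likelihood
ratio of the uniform prior onto the polynomials of degree at most $D$. The
Hermite expansion of \eqref{eq:gram} \citep[see][]{KWB} gives
\[
\E_{S,\mu}F=\E_0F^2=M_{\le D},\qquad
M_{\le D}=\sum_{k=0}^D\frac{\mu^{2k}\E Z^k}{k!}.
\]
We may apply \eqref{eq:rhc} to $h=F^2/M_{\le D}$ with $p=1/2$ and argue as above.
Thus, for $\lambda>\sqrt2$, thresholding the polynomial $\T_{1/\lambda}F^2$,
which has degree at most $2D$, gives risk at most
$2M_{\le D}^{-(1-2/\lambda^2)}$ at $\lambda\mu$.
\end{remark}

\section{Upper bounds of the exact order}\label{sec:order}

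Inequality \eqref{eq:main} says nothing at $\lambda=\sqrt2$, and its order of
magnitude can be improved both for large $M$ and for $M$ near one. The two
regimes need different tests.

\subsubsection*{Large second moment}

\begin{theorem}\label{thm:large}
Let $\C$ be any class and $M=M(\mu)$. Then:
\begin{itemize}
\item[\rm(i)] if $\lambda>\sqrt2$ and $M\ge2$, then
$\Rb(\lambda\mu)\le C_\lambda M^{-\kappa(\lambda)}/\sqrt{\log M}$;
\item[\rm(ii)] $\Rb(\sqrt2\mu)\le\frac12+CM^{-1/3}$.
\end{itemize}
\end{theorem}

We analyze the pair test with two isoperimetric results. Let $\Phi$ be the
standard normal distribution function and recall that
\begin{equation}\label{eq:mills}
c\,\frac{e^{-y^2/2}}{1+y}\le\Phi(-y)\le C\,\frac{e^{-y^2/2}}{1+y}
\qquad\text{for }y\ge0.
\end{equation}
The first result is due to \citet{GMRS} and the second to \citet{Bor85}.

\begin{lemma}\label{lem:convex}
If $g:\R^n\to(0,\infty)$ has a convex logarithm and $\E_0g=1$, then
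$\PP_0\{g>e^{u^2/2}\}\le\Phi(-u)$ for all $u>0$.
\end{lemma}

\begin{lemma}[Noise stability]\label{lem:borell}
For a Borel set $B\subset\R^n$, let $B^*$ be the half-space
$\{x:x_1\le\Phi^{-1}(\PP_0(B))\}$. For all Borel sets $A,B$ and all $0<\rho<1$,
\[
\E_0[\one_A\T_\rho\one_B]\le\E_0[\one_{A^*}\T_\rho\one_{B^*}].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By \eqref{eq:jensen}, the case $\lambda>2$ follows from the case $\lambda=2$
applied at $\lambda\mu/2$. So let $\sqrt2\le\lambda\le2$, $\rho=1/\lambda$ and
$\sigma=\sqrt{1-\rho^2}$, and let $h$ and $g$ be as in \eqref{eq:pair}. With
$\xi$ a standard normal variable, define
\[
J(b)=\Phi(b)\,\E\frac1{\Phi((b-\rho\xi)/\sigma)} .
\]
We claim that, for all $S\in\C$, $t>0$ and $b\in\R$,
\begin{equation}\label{eq:claim}
tJ(b)<M\quad\Longrightarrow\quad\PP_{S,\lambda\mu}\{g\le t\}<\Phi(b).
\end{equation}

Suppose that the conclusion fails. By \eqref{eq:shift}, there is a set $B$ with
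$\PP_0(B)=\Phi(b)$ on which $\T_\rho h_S\le t$. Put $W=\T_\rho\one_B$ and
$W^*=\T_\rho\one_{B^*}$. Lemma~\ref{lem:borell} with $A=\{W>s\}$ gives
\[
\E_0(W-s)_+\le\E_0[\one_{A^*}(W^*-s)]\le\E_0(W^*-s)_+ .
\]
Since $W$ and $W^*$ have the same mean, also
$\E_0(s-W)_+\le\E_0(s-W^*)_+$. The identity
$1/y=\int_0^\infty2s^{-3}(s-y)_+\,ds$ now yields
\[
\E_0[1/W]\le\E_0[1/W^*]=J(b)/\Phi(b).
\]
By \eqref{eq:potential}, the Cauchy--Schwarz inequality and self-adjointness,
\[
M\le\bigl(\E_0\sqrt{h_S}\bigr)^2\le\E_0[h_SW]\,\E_0[1/W]
=\E_0[\one_B\T_\rho h_S]\,\E_0[1/W]\le tJ(b).
\]
This proves \eqref{eq:claim}. It remains to estimate $J$.

(i) Write $\kappa=\kappa(\lambda)=1-2\rho^2>0$. For $u>0$, the variable
$Y=(u+\rho\xi)/\sigma$ is normal with mean $a=u/\sigma$ and variance
$v=\rho^2/\sigma^2<1$. Completing the square,
\[
\E\bigl[(1+|Y|)e^{Y^2/2}\bigr]
=\frac{e^{a^2/(2(1-v))}}{\sqrt{1-v}}\,\E(1+|Y'|)
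\le C_\lambda(1+u)e^{u^2/(2\kappa)},
\]
where $Y'$ is normal with mean $a/(1-v)$ and variance $v/(1-v)$. By
\eqref{eq:mills}, $1/\Phi(-y)\le C(1+|y|)e^{y^2/2}$ for all real $y$. Using
\eqref{eq:mills} also for the factor $\Phi(-u)$, we find a constant
$A_\lambda\ge1$ such that
\[
e^{u^2/2}J(-u)\le A_\lambda e^{u^2/(2\kappa)}\qquad\text{for all }u>0.
\]
We may assume that $M\ge4A_\lambda^2$, as smaller values are covered by
increasing $C_\lambda$. Choose $u^2=2\kappa\log(M/(2A_\lambda))$ and
$t=e^{u^2/2}$. Then $tJ(-u)\le M/2$, so the type II error is at most $\Phi(-u)$
by \eqref{eq:claim}. By \eqref{eq:pair}, $\log g$ is convex, so
Lemma~\ref{lem:convex} gives the same bound for the type I error. Since
$u^2\ge\kappa\log M$, statement (i) follows from \eqref{eq:mills}.

(ii) Now $\rho=\sigma=1/\sqrt2$ and $(b-\rho\xi)/\sigma=-(\xi-\sqrt2b)$.
Splitting according to the sign of $\xi-\sqrt2b$, we get, for $0<b\le1$,
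\[
J(b)\le2+C\int_0^\infty(1+y)e^{y^2/2}e^{-(y+\sqrt2b)^2/2}\,dy\le\frac{A_0}{b^2}
\]
with a universal constant $A_0$. Take $t=M^{1/3}$ and
$b=\sqrt{2A_0}\,M^{-1/3}$. If $b>1$, the statement is trivial. Otherwise,
$tJ(b)\le M/2$, so the type II error is at most $\Phi(b)\le\frac12+b$. The type I
error is at most $1/t$.
\end{proof}

\subsubsection*{Second moment close to one}

By \eqref{eq:lower}, no test has risk below $1-\frac12\sqrt{M(\mu)-1}$. This
square root is attained as soon as the signal is multiplied by more than
$\sqrt2$.

\begin{theorem}\label{thm:small}
For every class and every $\lambda>\sqrt2$,
\[
1-\Rb(\lambda\mu)\ge c_\lambda\min\bigl(1,\sqrt{M(\mu)-1}\bigr).
\]
\end{theorem}

The test uses one part of the data to choose nonnegative weights for the
coordinates, and then looks at the sign of the weighted sum of the other part.

\begin{proof}
Put $\lambda_1=\sqrt{\lambda^2/2+1}>\sqrt2$ and $\lambda_2=\sqrt{\lambda^2/2-1}$.
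If $G$ is a standard normal vector independent of $X$, then
\[
X'=(\lambda_1X+\lambda_2G)/\lambda\qquad\text{and}\qquad
X''=(\lambda_2X-\lambda_1G)/\lambda
\]
are independent with identity covariance. They are centered under the null
hypothesis, and have means $\lambda_1\mu\one_S$ and $\lambda_2\mu\one_S$ under
$\PP_{S,\lambda\mu}$.

Let $\pi$ attain $M(\mu)$, write $\chi=\sqrt{M(\mu)-1}>0$, and define
\[
u_i(x)=\frac\mu\chi\sum_{S'\ni i}\pi(S')\int_0^1V_{S',s\mu}(x)\,ds,
\qquad w_i=\bigl(\T_{1/\lambda_1}u_i^2\bigr)^{1/2},\qquad i=1,\ldots,n.
\]
Each $w_i$ is nonnegative and nondecreasing in every coordinate, and the
Euclidean norm $|w|$ is positive everywhere. We write $u_S=\sum_{i\in S}u_i$ and
$w_S=\sum_{i\in S}w_i$. By \eqref{eq:gram} and $ss'\le s$,
\begin{align*}
\E_0|w|^2=\sum_{i=1}^n\E_0u_i^2
&=\frac1{\chi^2}\sum_{S,S'}\pi(S)\pi(S')\mu^2|S\cap S'|
\int_0^1\!\!\int_0^1e^{ss'\mu^2|S\cap S'|}\,ds\,ds'\\
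&\le\frac1{\chi^2}\sum_{S,S'}\pi(S)\pi(S')\bigl(e^{\mu^2|S\cap S'|}-1\bigr)=1.
\end{align*}
On the other hand, for every $S\in\C$, \eqref{eq:gram} and \eqref{eq:potential}
give
\[
\E_{S,\mu}[\mu u_S]=\frac1\chi\sum_{S'}\pi(S')\bigl(e^{\mu^2|S\cap S'|}-1\bigr)\ge\chi .
\]
In particular, some set in the support of $\pi$ meets $S$, so $u_S>0$
everywhere. By Minkowski's inequality,
$(\mu w_S)^2\ge\T_{1/\lambda_1}[(\mu u_S)^2]$. Apply \eqref{eq:rhc} to
$(\mu u_S)^2$ with $p=1/2$ and $q=-r$, where $r=\lambda_1^2/2-1>0$. This yields
$\E_{S,\lambda_1\mu}(\mu w_S)^{-2r}\le\chi^{-2r}$ and therefore, with
$a=2^{-1/r}$,
\begin{equation}\label{eq:weights}
\PP_{S,\lambda_1\mu}\{\mu w_S<a\chi\}\le\tfrac14 .
\end{equation}

Consider the test $f$ that rejects when $|w(X')|>2$ or
$\sum_iw_i(X')X_i''>0$. Put $p_0=\PP_0\{|w|>2\}$ and
$p_S=\PP_{S,\lambda_1\mu}\{|w|>2\}$. Then $p_0\le1/4$ by Markov's inequality and
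$p_S\ge p_0$ by monotonicity. Conditioning on $X'$, we get
\[
\PP_{S,\lambda\mu}\{f=1\}-\PP_0\{f=1\}
=\frac{p_S-p_0}2+\E_{S,\lambda_1\mu}\Bigl[\one_{\{|w|\le2\}}
\Bigl(\Phi\Bigl(\frac{\lambda_2\mu w_S}{|w|}\Bigr)-\frac12\Bigr)\Bigr].
\]
Both terms are nonnegative. If $p_S\ge1/2$, the first is at least $1/8$. If
$p_S<1/2$, then by \eqref{eq:weights} the event
$\{|w|\le2,\ \mu w_S\ge a\chi\}$ has probability at least $1/4$, and the second
term is at least $\frac14(\Phi(\lambda_2a\chi/2)-\frac12)$. In either case the
sum is at least $c_\lambda\min(1,\chi)$, for every $S\in\C$.
\end{proof}

As a consequence, the overlap bound can be reversed with the same function
$\ell$. It thus gives the signal needed for \emph{any} prescribed risk in
$(0,1)$, up to a factor that depends neither on the class nor on the risk.

\begin{corollary}\label{cor:curve}
There is a universal constant $C$ such that, for every class and every $\mu>0$,
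\[
\ell\bigl(M(\mu)\bigr)\le\Rb(\mu)\le\ell\bigl(M(\mu/C)\bigr).
\]
\end{corollary}

\begin{proof}
Let $c_2$ be the constant of Theorem~\ref{thm:small} for $\lambda=2$, and put
$t=\max(1,1/(2c_2))$ and $C=\sqrt8\,t$. We show that
$\Rb(C\mu)\le\ell(M(\mu))$. If $M(t\mu)\ge2$, then \eqref{eq:main} gives
$\Rb(C\mu)\le1/M(t\mu)=\ell(M(t\mu))\le\ell(M(\mu))$. Otherwise, $M(\mu)<2$.
Since \eqref{eq:jensen} implies $M(t\mu)-1\ge t^2(M(\mu)-1)$,
Theorem~\ref{thm:small} gives
\[
\Rb(C\mu)\le\Rb(2t\mu)\le1-c_2t\sqrt{M(\mu)-1}\le\ell(M(\mu)).\qedhere
\]
\end{proof}

\begin{remark}[Other mean vectors]
The proofs of Theorem~\ref{thm:renyi}, Corollary~\ref{cor:main} and
Theorem~\ref{thm:large} apply to any finite set of mean vectors, with inner
products in place of overlaps. The proof of Theorem~\ref{thm:small} also uses
that the means have nonnegative coordinates.
\end{remark}

\section{Examples}\label{sec:examples}

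The examples of this section show that the bounds above are sharp. All the
classes are regular, and the lower bounds are proved for the Bayes risk.

\subsection{Disjoint sets}

It is well known that for disjoint sets the overlap bound misses the threshold
by a factor of $\sqrt2$. These classes turn out to be the worst ones, up to
constants, in every regime.

\begin{theorem}\label{thm:psi}
The worst-case risk $\Psi$ satisfies \eqref{eq:psi}.
\end{theorem}

\begin{proof}
The upper bounds for $\Psi$ follow from Theorems~\ref{thm:large}
and~\ref{thm:small}, whose bounds on the risk are nonincreasing in $M$.

For the lower bounds, first take a single set with $K\mu^2=\log m$. Then
$M(\mu)=m$ and $R^*(\lambda\mu)=2\Phi(-\frac\lambda2\sqrt{\log m})$. This gives
the fourth line of \eqref{eq:psi} and, by \eqref{eq:mills}, the third line for
$\lambda\ge2$.

Next take $N$ disjoint sets with $K\mu^2=\log(Nm)$, so that
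$M(\mu)=m+1-1/N\ge m$. Put $s=\lambda\mu\sqrt K$ and $\xi_S=X_S/\sqrt K$. The
likelihood ratio at $\lambda\mu$ is $L=N^{-1}\sum_SV_S$, where the variables
$V_S=e^{s\xi_S-s^2/2}$ are independent. For $a\in\R$, the truncated sum
$N^{-1}\sum_SV_S\one_{\{\xi_S\le s+a\}}$ has mean $\Phi(a)$ and variance at most
$e^{s^2/2+as}/N$ under $\PP_0$. Therefore
\[
R^*(\lambda\mu)=\E_0\min(1,L)\ge\Phi(a)-\sqrt{\frac{(Nm)^{\lambda^2/2}e^{as}}N}.
\]
Let $N\to\infty$. The square root tends to zero for every $a$ if
$\lambda<\sqrt2$, and for every $a<0$ if $\lambda=\sqrt2$. This proves the first
two lines.

Finally, let $\sqrt2<\lambda<2$ and $m\ge2$. For any $S\in\C$, symmetry and
Jensen's inequality conditionally on $V_S$ give
\[
R^*(\lambda\mu)\ge\E_0\frac L{1+L}=\E_{S,\lambda\mu}\frac1{1+L}
\ge\E_{S,\lambda\mu}\frac1{2+V_S/N}
\ge\frac13\PP_{S,\lambda\mu}\{V_S\le N\}=\frac13\Phi(-z),
\]
where $z=s/2-(\log N)/s$. Let $b=2/(\lambda^2-2)>1$ and
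$N=\lceil m^{b-1}\rceil$. Then $y=\log(Nm)$ satisfies
$0\le y-b\log m\le\log2$, and
\[
z=\frac{y/b+\log m}{\lambda\sqrt y},\qquad
z^2=\frac{4\log m}{b\lambda^2}+\frac{(y/b-\log m)^2}{\lambda^2y}
\le2\kappa(\lambda)\log m+1.
\]
The remaining case of the third line follows from \eqref{eq:mills}.
\end{proof}

\subsection{Transversals and trees}

One might hope to remove the factor $\sqrt2$ by using some other feature of the
distribution of the overlap. The next example shows that this is impossible,
even if each probability $\PP\{Z=k\}$ is known up to a factor $1+o(1)$. The two
thresholds are of familiar types; compare \citet{IS} for sparse vectors and
\citet{ACHZ} for trees. The point is that the overlaps can be matched.

\begin{proposition}\label{prop:twins}
There are regular classes $\A_d$ and $\B_d$, both consisting of sets of size
$K=d^2$, whose overlaps $Z_\A$ and $Z_\B$ satisfy
\[
\max_{0\le k\le K}\left|\frac{\PP\{Z_\A=k\}}{\PP\{Z_\B=k\}}-1\right|\to0
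\qquad\text{as }d\to\infty,
\]
while, for $\mu^2=a\log d$ with $a>0$ fixed,
\[
R^*_{\A_d}(\mu)\to\begin{cases}1,&a<1,\\0,&a>1,\end{cases}
\qquad\qquad
R^*_{\B_d}(\mu)\to\begin{cases}1,&a<2,\\0,&a>2.\end{cases}
\]
\end{proposition}

\begin{proof}
Split $n=d^5$ indices into $K$ blocks of size $d^3$, and let $\A_d$ consist of
the sets with exactly one index in each block. Then $Z_\A$ is binomial with
parameters $K$ and $d^{-3}$. For $k-1\le j<K$,
\[
\frac{\PP\{Z_\A=j\}}{\PP\{Z_\A=j+1\}}=\frac{(j+1)(d^3-1)}{K-j}\ge k(d-1),
\]
and so $r_k=\PP\{Z_\A\ge k-1\}/\PP\{Z_\A\ge k\}$ is at least $k(d-1)$ for
$1\le k\le K$.

Consider the rooted tree of depth $K$ in which each vertex at depth $k-1$ has
$\lceil r_k\rceil$ children. Let $\B_d$ consist of the edge sets of the paths
from the root to a leaf. Then
\[
1\le\frac{\PP\{Z_\A\ge k\}}{\PP\{Z_\B\ge k\}}
=\prod_{j=1}^k\frac{\lceil r_j\rceil}{r_j}
\le\exp\Bigl(\frac{1+\log K}{d-1}\Bigr)\to1 .
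\]
For both classes, $\PP\{Z=k\}/\PP\{Z\ge k\}$ lies between $1-1/(d-1)$ and $1$.
This proves the first assertion.

If $a<1$, then $M_{\A_d}(\mu)\le\exp(e^{\mu^2}/d)\to1$, so
$R^*_{\A_d}(\mu)\to1$. Now define $\mu_0$ by $e^{\mu_0^2}=y=d\log d$, and
consider the statistic $\sum_{i=1}^n(e^{\mu_0X_i-\mu_0^2/2}-1)$. Its mean is zero
under $\PP_0$ and $K(y-1)\sim d^3\log d$ under $\PP_{S,\mu_0}$. In both cases its
variance is at most $ny+Ky^3\sim d^6\log d$. By Chebyshev's inequality,
$R^*_{\A_d}(\mu_0)\to0$, which settles the case $a>1$. Moreover,
\[
M_{\B_d}(\mu_0)\sim M_{\A_d}(\mu_0)\ge1+(y-1)/d\to\infty,
\]
so \eqref{eq:main} shows that $R^*_{\B_d}(\mu)\to0$ for $a>2$.

It remains to treat $\B_d$ for $a<2$. Choose $\theta\in(0,1)$ with
$(1+\theta)a<2$ and fix $S\in\B_d$. Write the likelihood ratio of the uniform
prior as $L=\sum_{k=0}^KL_k$, where $L_k$ collects the paths that share exactly
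$k$ edges with $S$. These shared edges form the initial segment $S(k)$ of $S$ of
length $k$. Given the observations on $S$, the conditional mean of $L_k$ is
$\PP\{Z_\B=k\}e^{\mu X_{S(k)}-k\mu^2/2}$. Since $x\mapsto x^\theta$ is
subadditive and concave,
\[
\E_{S,\mu}L^\theta\le\sum_{k=0}^K\PP\{Z_\B=k\}^\theta e^{\theta(1+\theta)k\mu^2/2}
\le\sum_{k=0}^\infty\Bigl(\frac{d^{(1+\theta)a/2}}{d-1}\Bigr)^{\theta k}\to1 .
\]
By symmetry and Jensen's inequality,
\[
\E_0\sqrt L=\E_{S,\mu}L^{-1/2}\ge(\E_{S,\mu}L^\theta)^{-1/(2\theta)}\ge1-o(1).
\]
The standard inequality $R^*\ge1-\bigl(1-(\E_0\sqrt L)^2\bigr)^{1/2}$ finishes
the proof.
\end{proof}

\section{On the Bayes risk of an arbitrary class}\label{sec:bayes}

Without regularity, $M(\mu)$ need not describe the Bayes risk. Indeed,
\citet[Theorem 5.2]{ABDL} construct a class with Bayes risk near zero that has a
small subclass with Bayes risk near one. We therefore exclude priors that
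concentrate on a small part of $\C$. For $0<\delta\le1$, let
\[
M^{(\delta)}(\mu)=\min\Bigl\{M(\pi,\mu):\ \pi(S)\le\frac1{\delta N}
\text{ for all }S\in\C\Bigr\}.
\]
At $\lambda=2$, \citet{ZW} handle a fixed prior differently, by reweighting each
alternative according to its contribution to $\E_0\sqrt L$.

\begin{theorem}\label{thm:bayes}
For every class, all $\mu>0$, $0<\delta\le1$ and $\lambda\ge\sqrt2$,
\[
R^*(\mu)\ge\delta\,\ell\bigl(M^{(\delta)}(\mu)\bigr)
\qquad\text{and}\qquad
R^*(\lambda\mu)\le\delta+(1-\delta)\Psi\bigl(\lambda,M^{(\delta)}(\mu)\bigr).
\]
In particular,
$R^*(\lambda\mu)\le\delta+(1-\delta)M^{(\delta)}(\mu)^{-\kappa(\lambda)}$ for
$\lambda>\sqrt2$.
\end{theorem}

\begin{proof}
Let $\pi$ attain $m=M^{(\delta)}(\mu)$. The likelihood ratio $L$ of the uniform
prior at $\mu$ is at least $\delta L_{\pi,\mu}$, so
$\min(1,L)\ge\delta\min(1,L_{\pi,\mu})$. The lower bound follows from
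\eqref{eq:lower}.

For the upper bound, let $\A=\{S\in\C:\E_{S,\mu}L_{\pi,\mu}\ge m\}$. Then
$|\C\setminus\A|<\delta N$. Otherwise, the uniform prior $\nu$ on
$\C\setminus\A$ would satisfy the constraint, and the derivative of
$M((1-\varepsilon)\pi+\varepsilon\nu,\mu)$ at $\varepsilon=0$ would be
\[
2\sum_S\nu(S)\bigl(\E_{S,\mu}L_{\pi,\mu}-m\bigr)<0,
\]
contradicting the choice of $\pi$. Next, for every prior $\nu$ on $\A$,
\[
m\le\E_0[L_{\nu,\mu}L_{\pi,\mu}]\le\sqrt{m\,M(\nu,\mu)}.
\]
Thus $M_\A(\mu)\ge m$, and hence
$R^*_\A(\lambda\mu)\le\Rb_\A(\lambda\mu)\le\Psi(\lambda,m)$.

Let $f$ be the likelihood ratio test that attains $R^*_\A(\lambda\mu)$. It is
nondecreasing in every coordinate, so
$\PP_0\{f=1\}+\PP_{S,\lambda\mu}\{f=0\}\le1$ for every $S\in\C$. Using $f$ for the
whole class, we obtain
\[
R^*(\lambda\mu)\le\frac{|\C\setminus\A|}N+\frac{|\A|}N\Psi(\lambda,m)
\le\delta+(1-\delta)\Psi(\lambda,m).
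\]
The last assertion follows from \eqref{eq:main}.
\end{proof}

The two bounds immediately locate both ends of the transition of the Bayes risk.

\begin{corollary}
Along any sequence of classes and values of $\mu$, and for any fixed
$\lambda>\sqrt2$,
\begin{align*}
R^*(\mu)\to0\ &\Longrightarrow\
M^{(\delta)}(\mu)\to\infty\text{ for all }\delta\in(0,1)\
\Longrightarrow\ R^*(\lambda\mu)\to0,\\
R^*(\lambda\mu)\to1\ &\Longrightarrow\
M^{(\delta)}(\mu)\to1\text{ for all }\delta\in(0,1)\
\Longrightarrow\ R^*(\mu)\to1.
\end{align*}
\end{corollary}

For disjoint sets, $M^{(\delta)}=M$ for all $\delta$. The proof of
Theorem~\ref{thm:psi} therefore shows that $\sqrt2$ cannot be replaced by a
smaller number in either line.

\end{document}
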